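\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{invariant}{Invariant}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{alg}{Algorithm}
\newtcolorbox{tbox}{colback=white,arc=0pt,boxrule=1pt}
\newcommand{\eps}{\varepsilon}

\title{Greedy Deletions Suffice for Weighted Greenwald--Khanna Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted quantile summary reads a stream of weighted elements once and then answers every quantile query up to an $\eps$ fraction of the total weight $W$. Assadi, Joshi, Prabhu, and Shah [ICDT'23] showed that a Greenwald--Khanna (GK) summary can do this deterministically in $O((1/\eps)\log(\eps W))$ space with fast updates. Gribelyuk, Sawettamalya, Wu, and Yu [PODS'24] later gave a simpler algorithm and proof. Both works control the space by letting the ages of the stored elements restrict what may be deleted.

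\medskip
We give a shorter proof in which the algorithm ignores ages altogether. After each insertion, it deletes the element whose removal leaves the narrowest gap, if the error budget allows. One potential function shows that it keeps at most $(4/\eps)\ln(1+\eps W/3)$ elements, and one search tree gives $O(\log(1/\eps)+\log\log(\eps W))$ worst-case update time. With unit weights this is the cheapest-first greedy form of GK, for which, to our knowledge, the optimal space bound had not been proved.
\end{abstract}

\section{Introduction}

Consider a stream of pairs $(x_1,w_1),\ldots,(x_n,w_n)$, where $x_k$ comes from a totally ordered universe and the positive integer $w_k$ is its multiplicity. We want to report approximate medians, percentiles and other quantiles of this data, using little memory and accessing the elements only through comparisons.

Let $W_k=w_1+\cdots+w_k$. As in~\cite{AJPS23}, equal elements are ordered by arrival, so we may treat all elements as distinct. We write $w(<x)$ for the total weight of the elements seen so far that are smaller than $x$, and define $w(\le x)$ and $w(\ge x)$ likewise.

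\begin{definition}[\textbf{Weighted Quantile Summary}]\label{def:summary}
An \emph{$\eps$-approximate weighted quantile summary} reads the stream once and, given any $\phi\in[0,1]$, returns a stream element $x$ for which the interval $\big(w(<x),\,w(\le x)\big]$ meets $[(\phi-\eps)W_n,(\phi+\eps)W_n]$. Equivalently,
\[
w(\le x)\ge(\phi-\eps)W_n \qquad\text{and}\qquad w(<x)<(\phi+\eps)W_n .
\]
\end{definition}

For unit weights, Greenwald and Khanna~\cite{GK01} solved this problem in $O((1/\eps)\log(\eps n))$ space, which Cormode and Vesel\'y~\cite{CV20} proved optimal among deterministic comparison-based summaries. The weighted case is the main theorem of Assadi, Joshi, Prabhu, and Shah~\cite[Theorem~3]{AJPS23}. It provides a deterministic comparison-based summary with
\begin{equation}\label{eq:ajps}
O\Big(\frac1\eps\log(\eps W_n)\Big)\text{ space}\quad\text{and}\quad
O\Big(\log\frac1\eps+\log\log(\eps W_n)+\frac{\log^2(\eps W_n)}{\eps n}\Big)\text{ worst-case update time.}
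\end{equation}
Their algorithm sorts elements into \emph{bands} by age and deletes whole \emph{segments} at a time. Its analysis counts two types of stored elements separately, band by band. The time bound comes from batching the deletions and then spreading each batch over later updates.

The simplest previous proof that we know of, and the closest to ours, is by Gribelyuk, Sawettamalya, Wu, and Yu~\cite{GSWY24}. They combine the GK representation with its mirror image, store arrival times instead of bands, and allow an element to be merged only into an older neighbor. They then charge the stored elements to stream elements, at a rate that decays with age.\footnote{This outline of their argument is from memory. No step of our proof relies on it.} Their work covers weighted streams and already removes the last term in the time bound of~\eqref{eq:ajps}.

All of these proofs build an age restriction into the algorithm, so that one can trace which stream elements each stored element stands for. The version of GK with no such restriction was suggested in~\cite{GK01} and performs better in experiments~\cite{LWYC16}. Whether it meets the optimal space bound is posed as an open problem in~\cite{CV20}.

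\subsection{Our Contributions}

We prove the guarantees in~\eqref{eq:ajps}, without the last term in the time bound, for arbitrary weights and with no advance knowledge of $n$ or $W_n$ (Theorem~\ref{thm:main}). We keep the summary of~\cite{AJPS23} and its two basic operations. As in~\cite{GSWY24}, part of the simplification lies in the choice of what to delete: we replace the band-and-segment rule, rather than reanalyze it. Our rule is to \emph{delete the cheapest element if it is affordable}.

The proof rests on one fact. A deleted element hands some mass to each of its two neighbors, and if it is the cheapest element, then each neighbor already holds at least as much mass as it receives. A concave function of the masses therefore gains little at the neighbors, and we choose one for which the deleted element pays for both gains (Claim~\ref{clm:delete}). What remains is to add up the contributions of the insertions, which is a harmonic sum.

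There are thus no timestamps, bands or segments in the algorithm, and no sets of covered elements or types of elements in the analysis. Each update makes at most one deletion, so the worst-case time bound needs no batching. The argument also answers the question of~\cite{CV20} for the cheapest-first deletion order; Remark~\ref{rem:greedy} gives the exact scope.

Several ingredients are borrowed. The summary and its invariant are from~\cite{GK01}, in the weighted form of~\cite{AJPS23}. Choosing the cheapest element is how~\cite{LWYC16} implement the greedy variant, which they call GKAdaptive. The left--right symmetric view, and the idea of obtaining the logarithm from a harmonic sum over arrivals, follow~\cite{GSWY24}. Merging small into large is familiar from union by size. What we believe to be new is that the greedy choice enforces such merges, and the potential that exploits this.

\subsection{Further Related Work}

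Manku, Rajagopalan, and Lindsay~\cite{MRL98} gave an earlier deterministic summary of size $O((1/\eps)\log^2(\eps n))$. The lower bound of~\cite{CV20} can be avoided in two ways. With randomization, Karnin, Lang, and Liberty~\cite{KLL16} remove the dependence on $n$, and~\cite{ILL19} extends their summary to weighted inputs. Over a known finite universe, one can go beyond comparisons; see~\cite{SBAS04,GSW24}.

\section{Basic Setup}\label{sec:setup}

We assume $0<\eps<1$, as the problem is trivial otherwise. In asymptotic bounds, $\log z$ means $\log_2\max\{z,2\}$. A memory word holds one element or one integer of $O(\log W_n)$ bits, and comparisons and arithmetic on words take constant time. We write $W$ for the total weight inserted so far.

\subsection{The Quantile Summary}

The summary is a sorted list $e_1<\cdots<e_s$ of stream elements, initially empty. Each $e_i$ carries two positive counters $L_i$ and $R_i$. Informally, these record weight known to lie at or to the left of $e_i$, and at or to the right of $e_i$. There are two operations; see Figure~\ref{fig:run} for an example.

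\begin{tbox}
\textbf{Insert}$(x,w)$. Put $x$ in its place in the list, with both counters equal to $w$.

\medskip
\textbf{Delete}$(e_i)$. Add $L_i$ to $L_{i+1}$ (if $i<s$), add $R_i$ to $R_{i-1}$ (if $i>1$), and remove $e_i$.
\end{tbox}

\begin{observation}\label{obs:ranks}
Every stored $e_i$ satisfies $\sum_{j\le i}L_j\le w(\le e_i)$ and $\sum_{j\ge i}R_j\le w(\ge e_i)$.
\end{observation}
\begin{proof}
By symmetry we check only the first inequality. A deletion changes neither side for any surviving element. Inserting $(x,w)$ adds $w$ to both sides for elements above $x$, and changes nothing for elements below $x$. For $x$ itself, add $w$ to both sides of the inequality for its predecessor (or of $0\le0$ if there is none), and note that the right side is then at most $w(\le x)$.
\end{proof}

\subsection{Gaps, Costs, and the Main Invariant}

The stored elements cut the universe into \emph{gaps} $0,1,\ldots,s$, where gap $i$ has exactly $i$ stored elements to its left. The \emph{width} of gap $i$ is the weight not known to lie on either side of it:
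\[
u_i:=W-\sum_{j\le i}L_j-\sum_{j>i}R_j .
\]
The \emph{cost} of $e_i$ is
\begin{equation}\label{eq:cost}
c_i:=W-\sum_{j<i}L_j-\sum_{j>i}R_j\;=\;u_i+L_i\;=\;u_{i-1}+R_i .
\end{equation}

\begin{observation}\label{obs:update}
The two operations change widths and costs only as follows.
\begin{itemize}
\item \textbf{Insert}$(x,w)$ splits a gap, of width $u$ say, into two gaps of width $u$. The cost of $x$ is $u+w$.
\item \textbf{Delete}$(e_i)$ joins gaps $i-1$ and $i$ into one gap of width $c_i$. It raises $c_{i+1}$ by $L_i$ and $c_{i-1}$ by $R_i$, when these neighbors exist.
\end{itemize}
\end{observation}
\begin{proof}
In the definition of any width, an insertion adds $w$ to $W$ and to exactly one of the two sums. After a deletion, the two sums for the joined gap are those that defined $c_i$, and the sums for every other gap are as before. The statements on costs now follow from~\eqref{eq:cost}. For a deletion, use $c_j=u_j+L_j$ when $j>i$ and $c_j=u_{j-1}+R_j$ when $j<i$.
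\end{proof}

\begin{figure}[t]
\centering\small
$\begin{array}{c|ccc} e&10&21&30\\\hline L&4&2&3\\ R&4&2&3\\ c&4&2&3\end{array}$
$\quad\xrightarrow{\ \textbf{Delete}(21)\ }\quad$
$\begin{array}{c|cc} e&10&30\\\hline L&4&5\\ R&6&3\\ c&6&5\end{array}$
$\quad\xrightarrow{\ \textbf{Insert}(25,1)\ }\quad$
$\begin{array}{c|ccc} e&10&25&30\\\hline L&4&1&5\\ R&6&1&3\\ c&6&3&5\end{array}$
\caption{Two operations, starting from the stream $(10,4),(30,3),(21,2)$. The gap widths in the three states are $(0,0,0,0)$, $(0,2,0)$ and $(0,2,2,0)$.}
\label{fig:run}
\end{figure}

For readers of~\cite{AJPS23}, we note that $L_i=G_i$, $u_{i-1}=g_i+\Delta_i-1$ and $c_i=G_i+g_{i+1}+\Delta_{i+1}-1$ in their notation. We will not use this translation, but it shows that the following is the usual GK invariant up to rounding.

\begin{invariant}\label{inv:main}
After $k\ge1$ updates, every gap has width less than $\eps W_k$.
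\end{invariant}

\begin{claim}\label{clm:query}
Under Invariant~\ref{inv:main}, the first $e_i$ with $\sum_{j\le i}L_j\ge(\phi-\eps)W$ exists and is a valid answer to the query $\phi$.
\end{claim}
\begin{proof}
We have $\sum_{j\le s}L_j=W-u_s>(1-\eps)W>0$, so the list is nonempty and $e_i$ exists. Observation~\ref{obs:ranks} gives $w(\le e_i)\ge(\phi-\eps)W$. Next, $\sum_{j<i}L_j\le\phi W$, because this sum is either empty or less than $(\phi-\eps)W$. Using Observation~\ref{obs:ranks} again,
\[
w(<e_i)\;\le\;W-\sum_{j\ge i}R_j\;=\;u_{i-1}+\sum_{j<i}L_j\;<\;(\phi+\eps)W. \qedhere
\]
\end{proof}

\section{A Greedy \texorpdfstring{$O(\frac1\eps\cdot\log(\eps W_n))$}{Optimal} Size Summary}\label{sec:greedy}

By Observation~\ref{obs:update}, the cost of an element is the width of the gap that its deletion would leave. The algorithm makes that gap as narrow as it can.

\begin{tbox}
\begin{alg}\label{alg:greedy}
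For each arriving pair $(x_k,w_k)$:
\begin{enumerate}
\item[$(i)$] Run \textbf{Insert}$(x_k,w_k)$.
\item[$(ii)$] Let $e_i$ be any stored element of minimum cost. If $c_i<\eps W_k$, run \textbf{Delete}$(e_i)$.
\end{enumerate}
\end{alg}
\end{tbox}

\begin{theorem}\label{thm:main}
On every weighted stream of length $n$ and total weight $W_n$, Algorithm~\ref{alg:greedy} maintains an $\eps$-approximate weighted quantile summary in $O(\frac1\eps\log(\eps W_n))$ space. It can be implemented so that each update and each query takes $O(\log(1/\eps)+\log\log(\eps W_n))$ time in the worst case.
\end{theorem}

Initially there is one gap, of width $0$. Step~$(i)$ only duplicates an existing width, and step~$(ii)$ can only create a width less than $\eps W_k$. Hence Invariant~\ref{inv:main} holds, and Claim~\ref{clm:query} shows that queries are answered correctly. We bound the space in Section~\ref{sec:space} and the time in Section~\ref{sec:time}.

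\subsection{Space Analysis}\label{sec:space}

\begin{lemma}\label{lem:space}
After $n$ updates, Algorithm~\ref{alg:greedy} stores at most $\frac4\eps\ln(1+\frac{\eps W_n}{3})$ elements.
\end{lemma}

\begin{proof}
An update with a deletion leaves the size unchanged, and the claimed bound increases with $n$. We may therefore assume that update $n$ makes no deletion. Put $K:=\eps W_n$. Then every element stored at the end has cost at least $K$.

At any moment of the run, define the \emph{mass} and the \emph{quota} of a stored element $e_i$ by
\[
m_i:=L_i+R_i \qquad\text{and}\qquad q_i:=K-c_i+m_i .
\]
By Observation~\ref{obs:update}, the mass and the cost of an element always change by the same amount. So \emph{its quota never changes}; the quota is the mass at which its cost reaches $K$. The element $x_k$ enters a gap of width $u\le\eps W_{k-1}$, with mass $2w_k$ and cost $u+w_k$. Its quota is therefore
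\begin{equation}\label{eq:quota}
K-u+w_k\;\ge\;\eps(W_n-W_{k-1})+w_k\;>\;0 .
\end{equation}

Our potential is
\[
\Phi:=\sum_{i=1}^{s}\frac{m_i}{m_i+q_i}.
\]
It starts at $0$. At the end $c_i\ge K$, that is, $m_i\ge q_i$, for all $i$. Every term is then at least $1/2$, and so $s\le2\Phi$. The next two claims bound $\Phi$.

\begin{claim}\label{clm:insert}
All insertions together raise $\Phi$ by at most $\frac2\eps\ln(1+\frac{\eps W_n}{3})$.
\end{claim}
\begin{proof}
Inserting $x_k$ changes no existing term. By~\eqref{eq:quota} and $w_k\ge1$, the new term is at most
\[
\frac{2w_k}{\eps(W_n-W_{k-1})+3w_k}\;\le\;\int_{W_{k-1}}^{W_k}\frac{2\,dz}{\eps(W_n-z)+3}.
\]
Summing over $k$ gives the integral from $0$ to $W_n$, which equals $\frac2\eps\ln(1+\frac{\eps W_n}{3})$.
\end{proof}

\begin{claim}\label{clm:delete}
No deletion raises $\Phi$.
\end{claim}
\begin{proof}
Let $e_i$ be the deleted element, and write $L=L_i$, $R=R_i$ and $\sigma=K-c_i>0$. Its quota is $\sigma+L+R$, so the term that disappears from $\Phi$ is
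\begin{equation}\label{eq:loss}
\frac{L+R}{\sigma+2(L+R)} .
\end{equation}
Only the terms of its neighbors can grow. Suppose that $e_{i+1}$ exists, and let $m$ and $q$ be its mass and quota before the deletion. By~\eqref{eq:cost}, $c_i=u_i+L$ and $c_{i+1}=u_i+R_{i+1}$. The greedy choice gives $c_{i+1}\ge c_i$, and hence
\[
m\;\ge\;R_{i+1}\;\ge\;L .
\]
The same two identities give
\[
q\;=\;K-u_i+L_{i+1}\;\ge\;K-u_i\;=\;\sigma+L .
\]
The mass of $e_{i+1}$ grows by $L$, so its term grows by
\[
\frac{m+L}{m+L+q}-\frac{m}{m+q}
\;=\;\frac{qL}{(q+m)(q+m+L)}
\;\le\;\frac{qL}{(q+L)(q+2L)}
\;\le\;\frac{L}{q+3L}
\;\le\;\frac{L}{\sigma+4L}.
\]
Symmetrically, the term of $e_{i-1}$, if it exists, grows by at most $R/(\sigma+4R)$. The function $f(z)=z/(\sigma+4z)$ is positive and concave for $z>0$, so the total growth is at most
\[
f(L)+f(R)\;\le\;2f\Big(\frac{L+R}{2}\Big)\;=\;\frac{L+R}{\sigma+2(L+R)},
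\]
which is exactly~\eqref{eq:loss}.
\end{proof}

By Claims~\ref{clm:insert} and~\ref{clm:delete}, $s\le2\Phi\le\frac4\eps\ln(1+\frac{\eps W_n}{3})$. This proves Lemma~\ref{lem:space}.
\end{proof}

\begin{remark}[Other Greedy Rules]\label{rem:greedy}
Claim~\ref{clm:delete} needs only that the deleted element is affordable and costs no more than either neighbor. Under any rule with these two properties, the bound of Lemma~\ref{lem:space} holds whenever no stored element is affordable. This includes deleting the cheapest element repeatedly for as long as possible. For unit weights it also includes trying the new element before the cheapest one, as GKAdaptive does~\cite{LWYC16}: the new element costs $u+1$, and its neighbors cost at least $u+1$ by~\eqref{eq:cost}. Here the smallest and largest stored elements are treated like all others. We make no claim about variants that exempt them, or that delete in an arbitrary order.
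\end{remark}

\subsection{An Efficient Implementation of Algorithm~\ref{alg:greedy}}\label{sec:time}

\begin{lemma}\label{lem:time}
When the summary has $s$ elements, it can be stored in $O(s+1)$ words, with $O(\log s)$ worst-case time per update and per query.
\end{lemma}

\begin{proof}
\textbf{Part I: Storing the summary.} We keep $W$ in a counter and the list in a red-black tree. The node of $e_i$ holds $e_i,L_i,R_i,c_i$, together with the minimum cost and the sum of the $L$-counters in its subtree. These two extra fields can be computed from a node and its children. They can therefore be restored in $O(\log s)$ worst-case time after inserting, removing or editing a node~\cite[Section~14.2]{CLRS09}.

\smallskip
\textbf{Part II: Updates and queries.} To insert $(x,w)$, search for its position, placing it after any equal elements. By~\eqref{eq:cost}, the width $u$ of its gap is $c-L$ of its predecessor, or $c-R$ of its successor; for the first insertion, $u=0$. Add a node with counters $w$ and cost $u+w$. For step~$(ii)$, follow the subtree minima from the root to a cheapest element. By Observation~\ref{obs:update}, deleting it removes one node and edits at most two others. A query is one descent from the root, guided by the subtree sums, to the element named in Claim~\ref{clm:query}.
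\end{proof}

The summary holds at most one extra element in the middle of an update, so Lemma~\ref{lem:space} gives $s=O(\frac1\eps\log(\eps W_n))$ at all times. Thus $\log s=O(\log(1/\eps)+\log\log(\eps W_n))$, and Lemma~\ref{lem:time} completes the proof of Theorem~\ref{thm:main}.

\end{document}
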